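\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
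\newcommand{\bw}{{\textstyle\bigwedge}}

\begin{document}

\title[Chen ranks of groups with generic relators]
{Chen ranks of groups with generic commutator relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group with $n$ generators and $m\ge 2n-3$ generic commutator relators
has trivial resonance, and so its Chen ranks $\theta_k$ are eventually zero.
A dimension count predicts the value of every $\theta_k$; in particular, it
predicts that $\theta_k$ vanishes precisely when $m\ge\mu=(n-1)(n+k-2)/k$.
We prove the prediction, for all $n$ and $k$, whenever $m\le \mu/2$ or
$m\ge 2\mu$. The main step is a closed formula for the Chen ranks of a
two-parameter family of $\SL_2$-invariant quadratic Lie algebras, which we
obtain from a vector bundle of quasi-invariants of the symmetric group.
Between the two bounds the prediction can fail: the generic vanishing
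conjecture of Aprodu, Farkas, Raicu, and Suciu is false whenever $n-1$ is a
power of $2$. We also compute the linear strand of every osculating variety
of a rational normal curve, and locate the end of the linear strand of a
general nonspecial curve up to a factor of $2$ in the genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Chen ranks and resonance}
\label{subsec:intro-chen}

The Chen ranks $\theta_k(G)$ of a finitely generated group $G$ are the ranks
of the lower central series quotients of the metabelian group $G/G''$. They
were introduced by Chen \cite{Chen}, who showed that
\begin{equation}
\label{eq:free}
\theta_k(F_n)=(k-1)\binom{n+k-2}{k}\quad\text{for $k\ge 2$}.
\end{equation}

These numbers have an algebraic counterpart. Let $V$ be a complex vector
space of dimension $n$, let $K\subseteq\bw^2V$ be a subspace, and let $\fh$
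be the Lie algebra with generators $V$ and relations $K$. The
\emph{infinitesimal Alexander invariant}, or \emph{Koszul module}, of this
pair is the graded module $\fB(V,K)=\fh'/\fh''$, and we write
$\theta_k(V,K)$ for the dimension of its piece of bracket length $k$. If
$V=H_1(G;\C)$ and $K$ is the image of the dual of the cup product, then
$\theta_k(G)\le\theta_k(V,K)$, with equality when $G$ is $1$-formal; see
\cite{PS04, AFPRW22}.

The support of $\fB(V,K)$ is the resonance variety, and much is now known
about how resonance governs the Chen ranks in large degree. The Chen ranks
conjecture for hyperplane arrangements \cite{Suciu01} was recently proved by
Aprodu, Farkas, Raicu, and Suciu \cite{AFRS25, AFRS26}. Suciu and Wang
\cite{SW} had shown that the same formula fails for the upper McCool groups,
whose resonance schemes have embedded components.

For most groups with many relators, though, resonance is trivial: this
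happens for a general $K$ as soon as $m=\dim K\ge 2n-3$. In that case,
Aprodu, Farkas, Papadima, Raicu, and Weyman \cite{AFPRW19, AFPRW22} proved
that $\theta_k(V,K)=0$ for $k\ge n-1$, a theorem which implies Green's
conjecture for general curves. Their bound is sharp for $m=2n-3$, but it does
not improve as $m$ grows. We study here the Chen ranks for arbitrary $m$.

\subsection{Generic relators}
\label{subsec:intro-generic}

Each quadratic relation imposes at most $\binom{n+k-3}{k-2}$ conditions in
degree $k$. Therefore $\theta_k(V,K)$ is at least
\begin{equation}
\label{eq:expected}
e_k(n,m)=\max\Big\{0,\ \theta_k(F_n)-m\binom{n+k-3}{k-2}\Big\},
\end{equation}
and this number is zero precisely when $m$ is at least
\begin{equation}
\label{eq:mu}
\mu(n,k)=\frac{(n-1)(n+k-2)}{k}.
\end{equation}
It is natural to expect that $\theta_k(V,K)=e_k(n,m)$ for general $K$, by
analogy with Fr\"oberg's conjecture on ideals of generic forms \cite{Froberg}.
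Our main result confirms this outside a window around $\mu(n,k)$ whose
ratio is independent of $n$ and $k$.

\begin{theorem}[Theorem \ref{thm:generic}]
\label{thm:intro-generic}
Let $n,k\ge 2$ and $m\le\binom n2$. Suppose that
\[
m\le \tfrac12\,\mu(n,k)\qquad\text{or}\qquad m\ge 2\mu(n,k).
\]
Then $\theta_k(V,K)=e_k(n,m)$ for a general $m$-dimensional subspace
$K\subseteq\bw^2V$. Moreover, $\theta_k(G)=e_k(n,m)$ for every group
$G=\langle x_1,\dots,x_n\mid w_1,\dots,w_m\rangle$ with $w_i\in F_n'$ such
that the classes of the $w_i$ span a general subspace of $\bw^2V$.
\end{theorem}

No formality is assumed of $G$. The theorem determines the order of
magnitude of the degree in which the Chen ranks die.

\begin{corollary}[Corollary \ref{cor:class}]
\label{cor:intro-class}
Let $n\ge3$ and $2n-3\le m\le\binom n2$. If $G$ has $n$ generators and $m$
generic commutator relators, then the least $k\ge2$ with $\theta_k(G)=0$
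satisfies
\[
\frac{n(n-1)}{m}\le k\le\Big\lceil\frac{n-1}{r}\Big\rceil,
\quad\text{where $r=\Big\lfloor\frac{m}{2n-3}\Big\rfloor$}.
\]
The lower bound holds for arbitrary commutator relators.
\end{corollary}

When $m/n$ is large, the two bounds are about $n^2/m$ and $2n^2/m$. For
instance, $n^{3/2}$ generic relators force the Chen ranks to vanish from
degree about $2\sqrt n$ on, whereas the bound from \cite{AFPRW22} is $n-1$.

\subsection{A family of invariant relations}
\label{subsec:intro-family}

The vanishing comes from an exact computation. View $V$ as the irreducible
representation $\Sym^{n-1}\C^2$ of $\SL_2$, and let
\[
K_r=\Sym^{2n-4}\C^2\oplus\Sym^{2n-8}\C^2\oplus\cdots\oplus
\Sym^{2n-4r}\C^2\subseteq\bw^2V
\]
be the sum of the $r$ largest irreducible summands. For $r\le n/2$, this
space has dimension $r(2n-2r-1)$. Koszul modules with $\SL_2$-symmetry were
studied by Papadima and Suciu in \cite{PS15}, and the case $r=1$ of the next
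theorem is due to the authors of \cite{AFPRW19}.

\begin{theorem}[Theorem \ref{thm:family}]
\label{thm:intro-family}
For all $n,k\ge 2$ and $r\ge1$, we have that
\[
\theta_k(V,K_r)=0\quad\text{if and only if}\quad rk\ge n-1.
\]
The nonzero Chen ranks are given by the closed formula \eqref{eq:formula}.
\end{theorem}

We prove this by identifying the dual of $\fB(V,K_r)$ with a space of
quasi-invariants of the symmetric group, in the sense of Chalykh and Veselov
\cite{CV}. These are the sections of a vector bundle of rank $k-1$ on
$\PP^k$, which turns out to have a very short resolution.

Two ingredients have precedents. Quasi-invariants of this symmetry type
admit integral representations, due to Felder and Veselov \cite{FV} and to
Bandlow and Musiker \cite{BM}; Lemma \ref{lem:kernel} is a sheaf-theoretic
form of that idea. Vector bundles on symmetric powers of $\PP^1$ were used by
Raicu and Sam \cite{RS} and by Park \cite{Park} in connection with Hermite
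reciprocity and the case $r=1$.

\subsection{A parity obstruction}
\label{subsec:intro-parity}

Since $\mu(n,n-2)=2n-2$, the first case not settled by \cite{AFPRW22} at
which $m=\mu(n,k)$ is $m=2n-2$, $k=n-2$. In \cite{AFRS25}, Aprodu, Farkas,
Raicu, and Suciu conjectured that $\theta_{n-2}(V,K)=0$ for a general $K$ of
this dimension, when $n\ge6$. They observed that this is false for $n=5$,
checked it for $n=6,7,8,10$, and found computational evidence that it fails
for $n=9$. We show that these two exceptions begin an infinite sequence.

\begin{theorem}[Theorem \ref{thm:parity} and Corollary \ref{cor:parity}]
\label{thm:intro-parity}
Let $n=2^a+1$, with $a\ge2$. Then $\theta_{n-2}(V,K)\ne0$ for every subspace
$K\subseteq\bw^2V$ of dimension at most $2n-2$.
\end{theorem}

Thus, the restriction on $m$ in Theorem \ref{thm:intro-generic} cannot be
dropped altogether for the ranks $\theta_k(V,K)$. We do not determine the
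generic Chen ranks for $\mu/2<m<2\mu$. In particular, we do not settle the
conjecture from \cite{AFRS25} when $n-1$ is not a power of $2$.

\subsection{Linear syzygies}
\label{subsec:intro-syz}

Our description of the dual of $\fB(V,K)$ also computes the linear syzygies
of varieties containing a rational normal curve. This yields the whole linear
strand of each osculating variety of that curve (Corollary \ref{cor:osc}),
as well as the following result.

\begin{theorem}[Theorem \ref{thm:curves}]
\label{thm:intro-curves}
Let $C$ be a general curve of genus $g\ge2$, let $L$ be a general line bundle
of degree $g+d$ on $C$, and let $1\le j<d$. Then
\[
K_{j,1}(C,L)\ne0\ \text{ if }\ g<\frac{d(d-j)}{j+1},
\qquad
K_{j,1}(C,L)=0\ \text{ if }\ g\ge\frac{2d(d-j)}{j+1}.
\]
\end{theorem}

The first assertion is an Euler characteristic count. The second is of
interest when $g$ is large compared to $d$. For quadrics ($j=1$), the sharp
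threshold follows from work of Ballico and Ellia \cite{BE}. In degree $2g-2$,
sharp results for all $j$ were obtained by Farkas and Kemeny \cite{FK} in odd
genus, and by Payne and Willwacher \cite{PW} in the even genera from $20$
to $30$.

\section{Alexander invariants and Chen ranks}
\label{sec:alex}

In this section, we set up notation, compare the Chen ranks of a group with
those of its quadratic approximation, and describe the dual of the
infinitesimal Alexander invariant in terms of polynomials.

\subsection{The infinitesimal Alexander invariant}
\label{subsec:inf}

Let $\dim V=n\ge2$, and put $S=\Sym(V)$. We grade $\fB(V,K)$ so that it is
generated over $S$ in degree $0$; thus, $\theta_k(V,K)=\dim\fB_{k-2}(V,K)$.
By \cite{PS04, PS15}, the space $\fB_{k-2}(V,K)$ is the middle homology of
\begin{equation}
\label{eq:complex}
K\otimes S_{k-2}\xrightarrow{\ \delta\ }V\otimes S_{k-1}\longrightarrow S_k,
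\end{equation}
where $\delta((v\wedge w)\otimes f)=v\otimes wf-w\otimes vf$ and the second
map is multiplication.

It follows that $\theta_k(V,K)$ does not increase when $K$ is enlarged, and
that it is upper semicontinuous on the Grassmannian of $m$-dimensional
subspaces. Furthermore, $\theta_k(V,0)=\theta_k(F_n)$, and so
$\theta_k(V,K)\ge e_k(n,m)$, with equality if $\delta$ is injective. We will
write $K^\perp\subseteq\bw^2V^*$ for the annihilator of $K$.

\subsection{Commutator-relators groups}
\label{subsec:groups}

Let $F=F_n$, and let $G$ be the quotient of $F$ by the normal closure of
elements $w_1,\dots,w_m\in F'$. Put $V=H_1(F;\C)$, and let $K$ be the span of
the classes of the $w_i$ in $(F'/[F,F'])\otimes\C=\bw^2V$.

\begin{lemma}
\label{lem:groups}
For each $k\ge2$, the following hold.
\begin{enumerate}
\item\label{g1} $\theta_k(G)\le\theta_k(V,K)$.
\item\label{g2} If $\dim K=m$ and $\delta$ is injective on $K\otimes S_j$
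for all $j\le k-2$, then $\theta_k(G)=\theta_k(V,K)$.
\item\label{g3} If $\theta_k(G)=0$, then $m\ge n(n-1)/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\C[\Z^n]$, with augmentation ideal $I$, and let
$Z=(F'/F'')\otimes\C$. For the $I$-adic filtrations, we have $\gr R=S$ and
$\gr Z=\fB(V,0)$; see \cite{Chen, PS04}. The complexified Alexander invariant
of $G$ is $Z/M$, where $M=\sum Rw_i$. By Massey's theorem \cite{Massey},
$\theta_k(G)=\dim\gr_{k-2}(Z/M)$. This is the codimension in
$\fB_{k-2}(V,0)$ of the space of initial forms of elements of
$M\cap I^{k-2}Z$.

That space contains $\delta(K\otimes S_{k-2})$, which proves \eqref{g1}.
For \eqref{g2}, consider an element $\sum a_iw_i$ of $M$, and let $j$ be the
least of the $I$-adic orders of the $a_i$. If $j\le k-2$, then by hypothesis
this element has order exactly $j$, with initial form in
$\delta(K\otimes S_j)$. If $j>k-2$, it lies in $I^{k-1}Z$. Hence, there are
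no other initial forms in degree $k-2$.

Finally, if $\theta_k(G)=0$, then the image of $M$ in $Z/I^{k-1}Z$ contains
$\gr_{k-2}Z$. This image is a quotient of $(R/I^{k-1})^m$, and so
$\theta_k(F_n)\le m\binom{n+k-2}{k-2}$. Claim \eqref{g3} now follows from
\eqref{eq:free}.
\end{proof}

\subsection{The dual module}
\label{subsec:dual}

Put $p=n-1$, and identify $V^*$ with the space
$\Pol_p=H^0(\PP^1,\cO(p))$ of polynomials in one variable of degree at most
$p$. Then $(V^*)^{\otimes k}$ consists of the polynomials in $z_1,\dots,z_k$
of degree at most $p$ in each variable. The dual of $S_k$ is the subspace of
symmetric polynomials, and $\bw^2V^*$ is the space of skew-symmetric
polynomials in two variables.

Let $\Phi_k$ be the space of those $\varphi\in(V^*)^{\otimes k}$ which are
symmetric in $z_1,\dots,z_{k-1}$. For such $\varphi$, let $\varphi_i$ be the
polynomial obtained by exchanging $z_i$ and $z_k$; in particular,
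$\varphi_k=\varphi$.

\begin{lemma}
\label{lem:dual}
The dual of $\fB_{k-2}(V,K)$ is the quotient of the space
\[
\big\{\varphi\in\Phi_k \;\big|\; \text{$\varphi_k-\varphi_{k-1}$ belongs to
$K^\perp$, as a function of $(z_{k-1},z_k)$}\big\}
\]
by the subspace of symmetric polynomials.
\end{lemma}

\begin{proof}
The dual of $V\otimes S_{k-1}$ is $\Phi_k$. The transpose of multiplication
is the inclusion of the symmetric polynomials. The transpose of $\delta$
skew-symmetrizes in the last two variables, and then reduces modulo
$K^\perp$.
\end{proof}

\section{A vector bundle of quasi-invariants}
\label{sec:bundle}

Throughout this section, we fix integers $r\ge1$ and $k\ge2$. Our goal is to
express $\fB_{k-2}(V,K_r)^*$ as the space of sections of a vector bundle
with an explicit resolution.

\subsection{The subspaces $K_r$}
\label{subsec:kr}

We define $K_r\subseteq\bw^2V$ by
\begin{equation}
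\label{eq:kr}
K_r^\perp=\big\{\psi(s,t)\in\bw^2\Pol_p \;\big|\;
\text{$(s-t)^{2r+1}$ divides $\psi$}\big\}.
\end{equation}
This subspace is $\SL_2$-invariant and is defined over $\Q$. Division by
$(s-t)^{2r}$ identifies $K_r^\perp$ with $\bw^2\Pol_{p-2r}$. Hence, by the
Clebsch--Gordan rule, $K_r$ is the subspace described in
\S\ref{subsec:intro-family}, and
\begin{equation}
\label{eq:dimkr}
\dim K_r=\binom n2-\binom{n-2r}{2}=r(2n-2r-1)\quad\text{for $r\le n/2$}.
\end{equation}

\subsection{The sheaf of quasi-invariants}
\label{subsec:sheaf}

Let $\PP=\Sym^k\PP^1\cong\PP^k$ be the space of effective divisors of degree
$k$ on $\PP^1$. Let $\cD\subset\PP^1\times\PP$ be the universal divisor, so
that $\cO(\cD)=\cO(k)\boxtimes\cO(1)$. Write $\pi$ for the projection to
$\PP$, and $\Omega$ for the sheaf of differentials along its fibers.

We have $\cD\cong\Sym^{k-1}\PP^1\times\PP^1$, and $\cO_\PP(1)$ pulls back to
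$\cO(1,\dots,1)$ on $(\PP^1)^k$. Therefore, a local section $\varphi$ of
$\pi_*\cO_\cD$ is a function of $z_1,\dots,z_k$ which is symmetric in the
first $k-1$ variables, and
\[
H^0\big(\PP,\pi_*\cO_\cD\otimes\cO(p)\big)=\Phi_k.
\]
Let $\cN\subset\pi_*\cO_\cD$ be the subsheaf of those $\varphi$ for which
$\varphi_i-\varphi_j$ vanishes to order at least $2r+1$ along $z_i=z_j$, for
all $i\ne j$. It contains the sheaf $\cO_\PP$ of symmetric functions. Since
$H^1(\PP,\cO(p))=0$, Lemma \ref{lem:dual} gives
\begin{equation}
\label{eq:sections}
\fB_{k-2}(V,K_r)^*\cong H^0\big(\PP,(\cN/\cO_\PP)\otimes\cO(p)\big).
\end{equation}

Differentiation along the fibers of $\pi$ is $\cO_\PP$-linear, and takes the
ideal of $(r+1)\cD$ into $\Omega(-r\cD)$. Hence, it induces a map of vector
bundles on $\PP$,
\begin{equation}
\label{eq:d}
d\colon\pi_*\cO_{(r+1)\cD}\longrightarrow\pi_*\big(\Omega|_{r\cD}\big).
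\end{equation}

\begin{lemma}
\label{lem:kernel}
Restriction from $(r+1)\cD$ to $\cD$ identifies the kernel of \eqref{eq:d}
with $\cN$.
\end{lemma}

\begin{proof}
Sections of either sheaf extend uniquely across subsets of codimension two.
For the kernel, this holds because \eqref{eq:d} is a map of vector bundles.
For $\cN$, it holds because the order of vanishing along a divisor can be
tested at its generic point. So we may work, locally in the analytic
topology, near a divisor which has at most one multiple point, of
multiplicity two.

There, $\cD$ is a disjoint union of sections of $\pi$ and of at most one
double cover. Along a section $t=z$, a class in $\cO[t]/(t-z)^{r+1}$ whose
derivative is divisible by $(t-z)^r$ is constant. It is therefore determined
by its restriction to $\cD$, and that restriction is arbitrary.

After translating $t$ by a function on the base, we may write the double
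cover as $t^2=a$, where $a$ is a local equation of the discriminant. A class
in $\cO[t]/(t^2-a)^{r+1}$ has a unique representative $h$ of degree at most
$2r+1$. It lies in the kernel of $d$ if and only if $h'=c_1(t^2-a)^r$ for
some $c_1\in\cO$, that is,
\[
h=c_0+c_1\int_0^t(u^2-a)^r\,du.
\]
The restriction of $h$ to $t^2=a$ equals $c_0+\kappa c_1a^r t$, where
$\kappa=\int_0^1(u^2-1)^r\,du\neq0$.

On the other hand, let $\varphi=c_0+ct$ be a function on the double cover,
and let $z_1,z_2$ be the two roots of $t^2-a$. Then
$\varphi_1-\varphi_2=c(z_1-z_2)$ and $(z_1-z_2)^2=4a$. Thus, $\varphi$
belongs to $\cN$ if and only if $a^r$ divides $c$. This matches the
description of the kernel.
\end{proof}

\subsection{A resolution}
\label{subsec:res}

Consider the vector spaces
\[
A=H^0\big(\PP^1,\Omega_{\PP^1}\otimes\cO((r+1)k)\big),\qquad
B=H^0\big(\PP^1,\cO(rk)\big),
\]
of dimensions $(r+1)k-1$ and $rk+1$. We have
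$\pi_*\cO(r\cD)=B\otimes\cO(r)$ and
$\pi_*\Omega((r+1)\cD)=A\otimes\cO(r+1)$. Differentiation defines a map from
the first bundle to the second; let $\cE$ be its cokernel.

\begin{prop}
\label{prop:bundle}
There is an exact sequence of vector bundles on $\PP$,
\begin{equation}
\label{eq:res}
0\longrightarrow\cO\longrightarrow B\otimes\cO(r)\xrightarrow{\ d\ }
A\otimes\cO(r+1)\longrightarrow\cE\longrightarrow0.
\end{equation}
The bundle $\cE$ has rank $k-1$ and determinant $\cO((2r+1)(k-1))$. Moreover,
$\cN/\cO_\PP\cong\cE^*$.
\end{prop}

\begin{proof}
At a point $D\in\PP$, the map $d$ is the differential
\[
H^0(\PP^1,\cO(rD))\longrightarrow H^0(\PP^1,\Omega_{\PP^1}((r+1)D)).
\]
Its kernel consists of the constants, whether or not $D$ is reduced. Hence,
$d$ has constant rank and \eqref{eq:res} is exact. The rank of $\cE$ is
$((r+1)k-1)-(rk+1)+1=k-1$, and its degree is
\[
(r+1)((r+1)k-1)-r(rk+1)=(2r+1)(k-1).
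\]

For the last assertion, note that differentiation gives a map between the
short exact sequences
\begin{gather*}
0\to\cO(-(r+1)\cD)\to\cO\to\cO_{(r+1)\cD}\to0,\\
0\to\Omega(-r\cD)\to\Omega\to\Omega|_{r\cD}\to0.
\end{gather*}
We have $\pi_*\cO=\cO_\PP$ and $R^1\pi_*\cO=\pi_*\Omega=0$. Thus, the first
connecting map identifies $\pi_*\cO_{(r+1)\cD}/\cO_\PP$ with
$R^1\pi_*\cO(-(r+1)\cD)$, and the second connecting map is injective.
By Lemma \ref{lem:kernel}, it follows that
\[
\cN/\cO_\PP\cong\ker\big(R^1\pi_*\cO(-(r+1)\cD)\xrightarrow{\ d\ }
R^1\pi_*\Omega(-r\cD)\big).
\]
Since exact forms have no residues, Serre duality identifies this map, up to
sign, with the transpose of the middle map in \eqref{eq:res}. Its kernel is
therefore $\cE^*$.
\end{proof}

\section{The Chen ranks of the pairs $(V,K_r)$}
\label{sec:family}

We now compute the sections of $\cE^*(p)$. The point is that $\cE^*$ is a
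twist of $\bw^{k-2}\cE$, and that this exterior power has a resolution which
is shorter than the dimension of $\PP$.

Write $s(t)=\dim H^0(\PP^k,\cO(t))$, so that $s(t)=\binom{k+t}{k}$ for
$t\ge0$ and $s(t)=0$ otherwise. We use the convention $\binom{a}{-1}=0$.

\begin{theorem}
\label{thm:family}
Let $n,k\ge2$ and $r\ge1$, and put $e=n-2-rk$. Then
\begin{multline}
\label{eq:formula}
\theta_k(V,K_r)=\sum_{j=0}^{k-2}(-1)^j\binom{(r+1)k-1}{k-2-j}\\
\cdot\bigg[\binom{rk+j}{j}s(e-j)-\binom{rk+j-1}{j-1}s(e-j-r)\bigg].
\end{multline}
Furthermore, $\theta_k(V,K_r)=0$ if and only if $rk\ge n-1$.
\end{theorem}

\begin{proof}
By \eqref{eq:sections} and Proposition \ref{prop:bundle}, the rank
$\theta_k(V,K_r)$ is the dimension of the space of sections of
\[
\cE^*(p)\cong\bw^{k-2}\cE\otimes\cO\big(p-(2r+1)(k-1)\big).
\]
Let $\cT=(B\otimes\cO(r))/\cO$. The short exact sequence of vector bundles
$0\to\cT\to A\otimes\cO(r+1)\to\cE\to0$ gives a Koszul resolution of
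$\bw^{k-2}\cE$. After twisting, it takes the form
\begin{equation}
\label{eq:koszul}
0\to\cF_{k-2}\to\cdots\to\cF_1\to\cF_0\to\cE^*(p)\to0,
\end{equation}
where
\[
\cF_j=\bw^{k-2-j}A\otimes\Sym^j\cT\otimes\cO\big(e-j-jr\big).
\]
Here we used the identity $(r+1)(k-2-j)+p-(2r+1)(k-1)=e-j-jr$.

Next, the definition of $\cT$ yields exact sequences
\[
0\to\Sym^{j-1}B\otimes\cO(e-j-r)\to\Sym^jB\otimes\cO(e-j)\to
\Sym^j\cT\otimes\cO(e-j-jr)\to0,
\]
where $\Sym^{-1}B=0$. Line bundles on $\PP^k$ have no cohomology in degrees
$1,\dots,k-1$. Hence, $H^i(\PP,\cF_j)=0$ for $1\le i\le k-2$, and
$\dim H^0(\PP,\cF_j)$ is the $j$-th summand in \eqref{eq:formula}, without
its sign.

Let $\mathcal{Z}_j$ be the image of $\cF_j\to\cF_{j-1}$, for $1\le j\le k-2$.
Breaking \eqref{eq:koszul} into short exact sequences, we find injections
\[
H^1(\mathcal{Z}_j)\hookrightarrow H^2(\mathcal{Z}_{j+1})\hookrightarrow\cdots
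\hookrightarrow H^{k-1-j}(\mathcal{Z}_{k-2})=H^{k-1-j}(\cF_{k-2})=0.
\]
Therefore, \eqref{eq:koszul} stays exact on global sections, and
\eqref{eq:formula} follows.

If $rk\ge n-1$, then $e<0$, and every term in \eqref{eq:formula} vanishes.
If $e=0$, only the first term survives, and so $\cE^*(rk+1)$ has
$\binom{(r+1)k-1}{k-2}>0$ independent sections. If $e>0$, multiplying one of
these by a form of degree $e$ gives a nonzero section of $\cE^*(p)$.
\end{proof}

\begin{example}
\label{ex:ten}
Take $n=10$ and $r=2$, so that $\dim K_2=30$. Formula \eqref{eq:formula}
gives $\theta_2=15$, $\theta_3=52$, $\theta_4=55$, and $\theta_k=0$ for
$k\ge5$. Triviality of the resonance alone guarantees vanishing only for
$k\ge9$.
\end{example}

\section{Generic Chen ranks}
\label{sec:generic}

In this section, we prove Theorem \ref{thm:intro-generic}. The case of many
relators follows from Theorem \ref{thm:family}. For the case of few relators,
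we need a second family of examples.

\subsection{Relations without syzygies}
\label{subsec:inj}

We will use the following consequence of the exactness of the
Buchsbaum--Rim complex \cite[Theorem A2.10]{Eisenbud}. Suppose that the
maximal minors of a $b\times c$ matrix of linear forms, with $c\ge b$,
generate an ideal of codimension $c-b+1$. Then the kernel of the matrix is
generated by vectors whose entries are maximal minors. In particular, it
contains no nonzero vector with entries of degree less than $b$.

\begin{prop}
\label{prop:inj}
For all $n,k\ge2$, there is a subspace $K\subseteq\bw^2V$ of dimension at
least $(n-1)(n+k-2)/(2k-2)$ such that $\delta$ is injective on
$K\otimes S_j$ for all $j\le k-2$.
\end{prop}

\begin{proof}
Put $b=k-1$, and write $n-1=tb+\rho$, with $0\le\rho<b$. Choose a
decomposition $V=V_0\oplus\cdots\oplus V_t$, with $\dim V_0=\rho+1$ and
$\dim V_i=b$ for $i\ge1$. Let $V_{<i}$ denote the sum of the summands
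preceding $V_i$.

For $i\ge1$, identify $V_i^*$ and $V_{<i}^*$ with spaces of polynomials, and
let $L_i\subseteq V_i\otimes V_{<i}\subseteq\bw^2V$ be the image of the
transpose of the multiplication map
\[
\Pol_{b-1}\otimes\Pol_{\rho+(i-1)b}\longrightarrow\Pol_{\rho+ib-1}.
\]
Also choose a splitting $V_0=\C v\oplus V_0'$, and put $L_0=V_0'\wedge v$.
Then $\dim L_i=\rho+ib$ for all $i\ge0$, and $K=\bigoplus L_i$ has dimension
\[
\frac{(n-1+b-\rho)(n-1+\rho)}{2b}\ge\frac{(n-1)(n-1+b)}{2b}.
\]

Suppose that $\delta$ kills a nonzero element $\sum_i\lambda_i$, where
$\lambda_i\in L_i\otimes S_j$ and $j<b$. Let $i$ be the largest index with
$\lambda_i\ne0$. If $i=0$, then the component of $\delta(\lambda_0)$ in
$V_0'\otimes S$ is obtained from $\lambda_0$ by multiplying by $v$, and so is
nonzero. Thus, $i\ge1$.

The lower terms contribute nothing to $V_i\otimes S$. Hence, $\lambda_i$ is
in the kernel of the component $L_i\otimes S\to V_i\otimes S$ of $\delta$.
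This is a $b\times(\rho+ib)$ matrix of linear forms from $V_{<i}$. It has
rank $b$ at every nonzero point of $V_{<i}^*$, because multiplication by a
nonzero polynomial is injective. So its maximal minors generate an ideal of
codimension $\dim V_{<i}=(\rho+ib)-b+1$. Since $j<b$, we conclude that
$\lambda_i=0$, a contradiction.
\end{proof}

\subsection{The generic value}
\label{subsec:value}

Let us say that a property holds for \emph{generic commutator relators} if
it holds whenever the classes of $w_1,\dots,w_m\in F_n'$ form a basis for a
subspace lying in a certain nonempty Zariski open subset of the Grassmannian.
Such relators exist, because rational subspaces are Zariski dense.

\begin{theorem}
\label{thm:generic}
Let $n,k\ge2$ and $m\le\binom n2$, and put $r=\lceil(n-1)/k\rceil$. Suppose
that either
\[
m\le\frac{(n-1)(n+k-2)}{2k-2}\qquad\text{or}\qquad m\ge r(2n-2r-1).
\]
Then $\theta_k(V,K)=e_k(n,m)$ for general $K$ of dimension $m$, and
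$\theta_k(G)=e_k(n,m)$ for groups with $n$ generators and $m$ generic
commutator relators. The hypothesis is satisfied if $m\le\mu(n,k)/2$ or
$m\ge2\mu(n,k)$.
\end{theorem}

\begin{proof}
In the first case, take an $m$-dimensional subspace of the space from
Proposition \ref{prop:inj}. Injectivity is an open condition, so $\delta$ is
injective in degrees at most $k-2$ for general $K$. Therefore,
$\theta_k(V,K)=e_k(n,m)$, and Lemma \ref{lem:groups}\eqref{g2} applies.

In the second case, note that $r\le n/2$. By \eqref{eq:dimkr}, there is an
$m$-dimensional subspace containing $K_r$, and its $k$-th Chen rank vanishes
by Theorem \ref{thm:family}. By semicontinuity, $\theta_k(V,K)=0$ for general
$K$. This forces $e_k(n,m)=0$, and $\theta_k(G)=0$ by Lemma
\ref{lem:groups}\eqref{g1}.

For the last assertion, observe that $2k-2<2k$, that $r\le(n+k-2)/k$, and
that $2n-2r-1<2(n-1)$.
\end{proof}

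\begin{corollary}
\label{cor:class}
Let $n\ge3$ and $2n-3\le m\le\binom n2$, and let $G$ be a group with $n$
generators and $m$ commutator relators. Then $\theta_k(G)\ne0$ for
$2\le k<n(n-1)/m$. If the relators are generic, then $\theta_k(G)=0$ for all
$k\ge(n-1)/r$, where $r=\lfloor m/(2n-3)\rfloor$.
\end{corollary}

\begin{proof}
The first claim is Lemma \ref{lem:groups}\eqref{g3}. For the second, we have
$1\le r\le n/2$ and $\dim K_r\le r(2n-3)\le m$. As above,
$\theta_k(V,K)=0$ for general $K$ when $k=\lceil(n-1)/r\rceil$, which is at
least $2$. Since $\fB(V,K)$ is generated in degree $0$, the higher Chen ranks
vanish as well. Now apply Lemma \ref{lem:groups}\eqref{g1}.
\end{proof}

\section{A parity obstruction}
\label{sec:parity}

We turn now to the case $m=2n-2$ and $k=n-2$, in which the expected Chen rank
is exactly zero. We will show that the relevant graded piece of $\fB(V,K)$ is
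the cokernel of a bilinear form. The argument is in the spirit of the
classical construction of symmetric and Pfaffian equations for hypersurfaces
from self-dual sheaves; see \cite{Beauville}.

\subsection{Sections on the Grassmannian}
\label{subsec:grass}

Let $\GG$ be the Grassmannian of $2$-dimensional quotients of $V$, with
universal quotient bundle $Q$ and $\cO(1)=\det Q$. It has dimension $2n-4$
and canonical bundle $\cO(-n)$. Following \cite{AFPRW22}, we view $K$ as a
subspace of $H^0(\GG,\cO(1))=\bw^2V$. The resonance is trivial if and only if
$K$ has no base points, and $\fB_q(V,K)$ is the cokernel of the
multiplication map
\begin{equation}
\label{eq:mult}
K\otimes H^0(\GG,\Sym^qQ)\longrightarrow H^0(\GG,\Sym^qQ\otimes\cO(1)).
\end{equation}

Put $q=n-4$ and $E=\Sym^qQ$. By Bott's theorem \cite[Chapter 4]{Weyman}, the
cohomology of $E(t)$ is read off the sequence
\[
(q+t+n-1,\ t+n-2,\ n-3,\ \dots,\ 1,\ 0).
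\]
It vanishes unless both of the first two entries lie outside the interval
$[0,n-3]$. As they differ by $n-3$, they cannot lie on opposite sides of it.
Hence, $H^i(\GG,E(t))=0$ for $0<i<2n-4$ and all $t$, and $H^0(\GG,E(t))=0$
for $t<0$. Finally, $H^0(\GG,E)=S_q$ has dimension $h=\binom{2n-5}{n-4}$.

\subsection{The bilinear form}
\label{subsec:form}

\begin{theorem}
\label{thm:parity}
Let $n\ge4$, and let $K\subseteq\bw^2V$ be a subspace of dimension $2n-2$
with trivial resonance. Then $\fB_{n-4}(V,K)$ is isomorphic to the cokernel
of a $(-1)^n$-symmetric matrix of size $h$. In particular, if $n$ is odd,
then $\theta_{n-2}(V,K)\equiv h\pmod2$.
\end{theorem}

\begin{proof}
Write $K=K'\oplus\C\kappa$, where $K'$ is a general hyperplane. Then $K'$ has
no base points, and so defines a finite flat morphism
$f\colon\GG\to\PP^{2n-4}$, with relative canonical bundle
$\omega_f=\cO(n-3)$. The vector bundle $f_*E$ has no intermediate cohomology.
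By Horrocks' criterion \cite[Chapter I, \S2.3]{OSS}, it splits as
$\bigoplus\cO(-a_i)$. By \S\ref{subsec:grass}, all $a_i$ are nonnegative, and
exactly $h$ of them are zero.

The wedge product on $Q$ induces a perfect, $(-1)^q$-symmetric pairing
$E\otimes E\to\cO(q)=\omega_f(-1)$. Composing with the trace, and using
duality for the finite flat morphism $f$, we obtain a perfect,
$(-1)^q$-symmetric pairing
\[
\langle\ ,\ \rangle\colon f_*E\otimes f_*E\longrightarrow\cO(-1).
\]
Thus, the multiset $\{a_i\}$ is invariant under $a\mapsto1-a$, and so
$f_*E\cong\cO^{h}\oplus\cO(-1)^{h}$. The pairing vanishes on the first
summand, and therefore puts the two summands in duality.

Now $K'=H^0(\PP^{2n-4},\cO(1))$, and $f_*E(1)\cong\cO(1)^h\oplus\cO^h$.
In view of \eqref{eq:mult}, the space $\fB_q(V,K')$ is the space of sections
of the second summand, and the pairing identifies it with $H^0(\GG,E)^*$.
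Consequently, $\fB_q(V,K)$ is the cokernel of the map
$H^0(\GG,E)\to H^0(\GG,E)^*$ given by the bilinear form
\[
\beta(u,v)=\langle u,\kappa v\rangle\in H^0(\PP^{2n-4},\cO)=\C.
\]
The pairing on $E$ is $\cO_\GG$-bilinear, whence
$\beta(u,v)=(-1)^q\beta(v,u)$. If $n$ is odd, then $\beta$ is alternating,
and so has even rank.
\end{proof}

\begin{corollary}
\label{cor:parity}
Let $n=2^a+1$, with $a\ge2$. If $\dim K\le2n-2$, then
$\theta_{n-2}(V,K)\ne0$. In particular, $\theta_{n-2}(G)\ne0$ for every
$1$-formal group $G$ with $b_1(G)=n$ whose cup product
$\bw^2H^1(G;\C)\to H^2(G;\C)$ has rank at most $2n-2$.
\end{corollary}

\begin{proof}
By Lucas' theorem, $h=\binom{2^a+(2^a-3)}{2^a}$ is odd. A general subspace of
dimension $2n-2$ has no base points on $\GG$, and so its Chen rank
$\theta_{n-2}$ is odd. By semicontinuity, this rank is nonzero for every
subspace of dimension $2n-2$, and hence for every smaller one.
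\end{proof}

\section{Linear syzygies}
\label{sec:syz}

In this last section, we translate Theorem \ref{thm:family} into statements
about the Koszul cohomology groups $K_{j,1}$.

\subsection{Quadrics through a rational normal curve}
\label{subsec:rnc}

Let $H=\Pol_d$, and let $R\subset\PP^d$ be the rational normal curve. We
identify a quadric with its polar form, which is a symmetric polynomial
$\beta(s,t)$ of degree at most $d$ in each variable. The quadric contains $R$
if and only if $\beta(s,s)=0$.

For a space $J$ of quadrics containing $R$, let $\mathcal{K}_j(J)$ be the
middle homology of the Koszul complex
\[
\bw^{j+1}H\longrightarrow\bw^jH\otimes H\longrightarrow
\bw^{j-1}H\otimes(\Sym^2H/J).
\]
If $J$ consists of all the quadrics through a variety $X\supseteq R$, this is
the space $K_{j,1}(X)$ of linear syzygies of $X$.

Fix $1\le j<d$, and put $k=j+1$ and $V^*=\Pol_{d-j}$. Let $\Delta$ be the
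Vandermonde determinant in $z_1,\dots,z_k$.

\begin{lemma}
\label{lem:syz}
The space $\mathcal{K}_j(J)$ is the quotient, by the symmetric polynomials,
of the space of those $\varphi\in\Phi_k$ for which
$\Delta\cdot(\varphi_k-\varphi_{k-1})$ lies in $J$, as a function of
$(z_{k-1},z_k)$.
\end{lemma}

\begin{proof}
An element of $\bw^jH\otimes H$ is a polynomial $F(z_1,\dots,z_k)$ which is
alternating in the first $k-1$ variables. Let $\tau$ exchange $z_{k-1}$ and
$z_k$. Then $F$ is a cycle if and only if $F+\tau F$ lies in $J$, as a
function of these two variables. In that case $F$ vanishes along
$z_{k-1}=z_k$, and hence along every diagonal. Thus, $F=\Delta\varphi$, where
$\varphi$ has degree at most $d-j$ in each variable and belongs to $\Phi_k$.
Moreover, $F+\tau F=\Delta\cdot(\varphi_k-\varphi_{k-1})$. The boundaries are
the alternating polynomials $F$, and these correspond to symmetric $\varphi$.
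\end{proof}

\subsection{Osculating varieties}
\label{subsec:osc}

Let $\Osc^r(R)$ be the union of the osculating $r$-planes of $R$, for
$r\ge1$. The case $r=1$ of the next corollary is the theorem on tangent
developables from \cite{AFPRW19}.

\begin{corollary}
\label{cor:osc}
For $1\le j<d$, the dimension of $K_{j,1}(\Osc^r(R))$ is given by formula
\eqref{eq:formula}, with $n=d-j+1$ and $k=j+1$. It is nonzero if and only if
$d-j>r(j+1)$.
\end{corollary}

\begin{proof}
A quadric contains $\Osc^r(R)$ if and only if
$\partial_s^a\partial_t^b\beta$ vanishes on the diagonal for all $a,b\le r$.
Since $\beta$ is symmetric, its order of vanishing along the diagonal is
even, and so this condition says that $(s-t)^{2r+2}$ divides $\beta$. As
$\Delta$ vanishes simply along $z_{k-1}=z_k$, Lemmas \ref{lem:dual} and
\ref{lem:syz} give $K_{j,1}(\Osc^r(R))\cong\fB_{k-2}(V,K_r)^*$.
\end{proof}

\subsection{General nonspecial curves}
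\label{subsec:curves}

\begin{theorem}
\label{thm:curves}
Let $C$ be a general curve of genus $g\ge2$, let $L$ be a general line bundle
of degree $g+d$ on $C$, and let $1\le j<d$. Then $K_{j,1}(C,L)\ne0$ if
$g<d(d-j)/(j+1)$, while $K_{j,1}(C,L)=0$ if $g\ge2d(d-j)/(j+1)$.
\end{theorem}

\begin{proof}
The bundle $L$ is nonspecial and globally generated, with $h^0(L)=d+1$. Let
$M_L$ be the kernel of its evaluation map. Then $K_{j,1}(C,L)$ is the
quotient of $H^0(\bw^jM_L\otimes L)$ by $\bw^{j+1}H^0(L)$. By Riemann--Roch,
its dimension is at least
\[
\binom dj\Big(\frac{j(d-j)}{j+1}-\frac{gj}{d}\Big).
\]
This proves the first claim.

For the second claim, put $n=d-j+1$, $k=j+1$, $p=n-1$, and
$r=\lceil p/k\rceil$. The hypothesis says that $g\ge2\mu(n,k)$, and so
$g\ge\dim K_r$.

Division by $s-t$ identifies $\bw^2V^*$ with the forms of degree $p-1$ on the
plane $\Sym^2\PP^1$. For a plane curve $Y$ of degree $2r$, let
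$K_Y\subseteq\bw^2V$ be the annihilator of the forms divisible by the
equation of $Y$. These subspaces all have the same dimension, and vary
algebraically with $Y$. When $Y$ is $r$ times the conic $(s-t)^2=0$, we
recover $K_r$. By Theorem \ref{thm:family} and semicontinuity, there is a
smooth curve $Y$, different from that conic, with $\fB_{k-2}(V,K_Y)=0$.

Choose $g$ general points $s_i+t_i$ on $Y$; the $2g$ points $s_i,t_i\in\PP^1$
are then distinct. Since $Y$ is irreducible and $g\ge\dim K_Y$, we have
\begin{equation}
\label{eq:chords}
K_Y^\perp=\big\{\psi\in\bw^2V^* \;\big|\;
\text{$\psi(s_i,t_i)=0$ for $1\le i\le g$}\big\}.
\end{equation}

Let $X$ be the nodal curve of genus $g$ obtained from $R$ by attaching, for
each $i$, a copy of $\PP^1$ at the points $s_i$ and $t_i$. Let $L_0$ be a
line bundle on $X$ of degree $d$ on $R$ and of degree $1$ on every other
component. Restriction to $R$ identifies $H^0(X,L_0)$ with $H$, and
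$H^1(X,L_0)=H^1(X,L_0^2)=0$. The kernel $J$ of $\Sym^2H\to H^0(X,L_0^2)$
consists of the polar forms which vanish on the diagonal and at the points
$(s_i,t_i)$. By \eqref{eq:chords} and Lemmas \ref{lem:dual} and
\ref{lem:syz},
\[
K_{j,1}(X,L_0)=\mathcal{K}_j(J)\cong\fB_{k-2}(V,K_Y)^*=0.
\]

Finally, the pair $(X,L_0)$ deforms to a smooth curve with a line bundle
of degree $g+d$, since nodal curves are smoothable and line bundles on curves
are unobstructed. By the vanishing of $H^1$, the sections of the line bundle
and of its square form vector bundles over the base of the deformation.
Hence, $K_{j,1}$ vanishes on the nearby smooth fibers. The universal Picard
variety is irreducible, so it vanishes for the general pair $(C,L)$.
\end{proof}

\end{document}
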